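\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,mathrsfs,a4wide}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{mydef}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cst}{\mathrm{cst}.\,}
\newcommand{\bt}{\mathbin{\bar{\otimes}}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\QED}{\hfill\textbf{QED}\medskip}

\title{Relative entanglement entropy of distant regions\\
in curved spacetime from Wick's rule}
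\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Hollands, Islam and Sanders: in the
ground state of a massive Dirac-Majorana field on an ultrastatic spacetime,
the relative entanglement entropy of two regions decays exponentially with
their distance. Wick's rule produces an explicit separable functional which
dominates the state, and a weighted resolvent estimate controls its norm.
Neither modular operators nor time reversal are needed. The argument also
improves the decay rate from $M/2$ to any value below $2M$, where $M$ is the
effective mass.
\end{abstract}

\section{Introduction}

The restriction of the ground state of a quantum field to two separated
regions $A$ and $B$ is a mixed state. A useful measure of its entanglement is
its relative entropy with respect to the set of separable states, the
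``relative entanglement entropy'' $E$~\cite{Vedral,Narnhofer,HS}. For a
Dirac-Majorana field of mass $m$ on an ultrastatic spacetime with spatial
scalar curvature $R$, Hollands, Islam and Sanders~\cite{HIS} showed that
$E\le\cst\exp(-Md/2)$ as $d:=\dist(A,B)\to\infty$, where
$M^2=\inf(m^2+R/4)$. They bound $E$ by the logarithm of a modular nuclear
norm~\cite{HS} and reduce this norm to the 1-particle space with the results
of~\cite{LS}. The reduction uses the Reeh-Schlieder theorem, a time-reversal
operator constructed dimension by dimension, and a doubling of the field. The
1-particle problem is then solved by estimating products of cutoff functions
and fractional powers of the Lichnerowicz Laplacian. The same route was
followed for thermal states in~\cite{Islam}. We know of no other proof.

In this article we replace all of these steps by two inequalities,
\[
 E\le\tfrac12\norm{P_A\Sigma_0P_B}_1^2,
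 \qquad
 \norm{P_A\Sigma_0P_B}_1\le\cst d\,\re^{-Md},
\]
where $\Sigma_0$ is the sign of the Dirac Hamiltonian and $P_A,P_B$ are the
projectors onto spinors localized in $A,B$. The first comes from sorting Wick
contractions according to which of them connect $A$ with $B$. The square
appears because observables are even, so that such contractions come in pairs.
The second comes from writing $\Sigma_0$ as an integral of resolvents.
Thm.~\ref{thm:main} states the outcome, which contains the theorem
of~\cite{HIS}.

Several of the ideas are borrowed. Bounding $E$ through a dominating separable
functional goes back to~\cite{Datta}. In quantum field theory it is due
to~\cite{HS}, where such a functional is obtained from a nuclear decomposition
and the Cauchy-Schwarz inequality; see also~\cite{PW}. Our contribution is to
read off a suitable decomposition directly from Wick's rule. For finitely many
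fermionic modes, the covariance matrix is known to control the trace distance
of quasifree states~\cite{BMEL} and their negativity~\cite{MG}; these related
results are not used here. The exponential weight is that of Combes and
Thomas~\cite{CT}, whose method is standard for Dirac operators and their
spectral projections, see e.g.~\cite{Zalczer,Yang}. As in~\cite{HIS}, local
regularity is what converts an operator norm bound into a trace norm bound.

\section{Dirac quantum field theory on curved spacetime}
\label{sec:Dirac}

We recall what we need from the setting of~\cite{HIS}. The spacetime is
$\R\times\sC$ with metric $\rd t^2-h$, where $(\sC,h)$ is a complete
Riemannian spin manifold of dimension $D-1$. Let $\sK$ be the Hilbert space of
square-integrable spinors on $\sC$. For an open set $V\subset\sC$, the
subspace of spinors vanishing outside $V$ is called $\sK(V)$, and its
projector $P_V$. The Dirac Hamiltonian
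\[
 H=\gamma(e^0)\bigl(-\ri\gamma(e^i)\nabla_{e_i}+m\bigr),\qquad m>0,
\]
is elliptic, and essentially self-adjoint on compactly supported smooth
spinors~\cite{Chernoff}. We write $H$ also for its closure. We assume
that\footnote{The scalar curvature $R$ of a sphere is positive.}
$M^2:=\inf(m^2+R/4)>0$. The Schr\"odinger-Lichnerowicz formula
$H^2=\nabla^*\nabla+m^2+R/4$~\cite{Lich} then gives
\begin{equation}\label{eq:gap}
 \norm{(H-\ri t)u}^2=\norm{Hu}^2+t^2\norm{u}^2\ge(M^2+t^2)\norm{u}^2,
 \qquad u\in\mathrm{dom}(H),\ t\in\R .
\end{equation}
Multiplication by a bounded real Lipschitz function $w$ preserves
$\mathrm{dom}(H)$, and
\begin{equation}\label{eq:Leibniz}
 [H,w]=-\ri\gamma(e^0)\gamma(\rd w),\qquad
 |[H,w]u|=|\rd w|\,|u|\quad\text{almost everywhere}.
\end{equation}
Indeed, if $u$ is smooth and compactly supported, then $wu$ is a compactly
supported spinor of Sobolev class $W^{1,2}$ and \eqref{eq:Leibniz} is the
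product rule. The general case follows by closure, since $w$ and $\rd w$ are
bounded.

The Majorana conjugation $\Gamma$ is an anti-unitary involution of $\sK$ which
acts fibrewise. The field algebra is the $C^*$-algebra generated by elements
$\psi(k)$, linear in $k\in\sK$, with~\cite{Araki70}
\[
 \psi(k)^*=\psi(\Gamma k),\qquad
 \{\psi(k),\psi(k')^*\}=\langle k',k\rangle 1 .
\]
We denote by $\sD^+(V)$ the even part of the subalgebra generated by the
$\psi(k)$ with $k\in\sK(V)$. A quasifree state $\omega$ is specified by a
self-adjoint contraction $\Sigma$ on $\sK$ with $\Gamma\Sigma\Gamma=-\Sigma$.
Its two-point function is
\begin{equation}\label{eq:twopoint}
 \omega(\psi(k)^*\psi(k'))=\tfrac12\langle k,(1+\Sigma)k'\rangle ,
\end{equation}
it vanishes on odd products, and on even products it obeys Wick's rule
\begin{equation}\label{eq:Wick}
 \omega(\psi(k_1)\cdots\psi(k_{2n}))
 =\sum_{\Pi}\mathrm{sgn}(\Pi)\prod_{\{p<q\}\in\Pi}\omega(\psi(k_p)\psi(k_q)),
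\end{equation}
where $\Pi$ runs through the partitions of $\{1,\dots,2n\}$ into pairs. We let
the fields act on the GNS space $\sF$ of $\omega$, with cyclic vector
$\Omega$, and put $\sA(V):=\sD^+(V)''$.

The ground state $\omega_0$ is the quasifree state with $\Sigma_0=H/|H|$. Its
definition presupposes that $\Gamma\Sigma_0\Gamma=-\Sigma_0$. We make no
further use of the dimension or of the topology of $\sC$.\footnote{If the
spinor bundle has no such conjugation, one adds the conjugate bundle, replaces
$H$ by $H\oplus(-\bar H)$ and lets $\Gamma$ exchange the summands. This gives
the charged Dirac field, to which our proof applies unchanged in every
dimension.}

\section{Relative entanglement entropy and main result}

For disjoint open sets $A,B\subset\sC$ the algebras $\sA(A)$ and $\sA(B)$
commute. We regard $\omega$ as a normal state on $\sA(A)\bt\sA(B)$ by setting
$\omega(a\otimes b):=\langle\Omega,ab\,\Omega\rangle$. In~\cite{HIS} this is
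justified by the split property; here it will also come out of the proof. A
state on $\sA(A)\bt\sA(B)$ is separable if it is a norm-convergent sum of
tensor products of positive normal functionals.

\begin{mydef}
The relative entanglement entropy $E(\omega)$ is the infimum of Araki's
relative entropy $S(\omega\|\sigma)$ over the separable states $\sigma$.
\end{mydef}

We need just one property of $S$. For normal states $\omega,\sigma$ and a
number $Z\ge1$,
\begin{equation}\label{eq:dom}
 \omega\le Z\sigma\quad\Longrightarrow\quad
 S(\omega\|\sigma)\le S(\omega\|Z^{-1}\omega)=\log Z ,
\end{equation}
because $S$ is decreasing in its second argument~\cite[Ch.~5]{OP}. We will
prove:

\begin{theorem}\label{thm:main}
Let $(\sC,h)$ be complete with $M:=[\inf(m^2+R/4)]^{1/2}>0$. Let
$A,B\subset\sC$ be open, let $A$ have compact closure, and put
$d:=\dist(A,B)$. Fix any $\varepsilon>0$ and let
$U:=\{x\in\sC\mid\dist(x,A)<\varepsilon\}$. Then
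\begin{equation}\label{eq:main}
 E(\omega_0)\le\cst d^2\exp\bigl(-2M(d-2\varepsilon)\bigr)
 \qquad\text{for } d\ge2\varepsilon+1/M ,
\end{equation}
with a constant that depends only on $A$, $\varepsilon$, $m$ and the geometry
within $U$. In particular, with the same constant,
\begin{equation}\label{eq:HIS}
 E(\omega_0)\le\cst\exp(-Md/2)
\end{equation}
for all $d$ above a threshold determined by $M$ and $\varepsilon$. The roles
of $A$ and $B$ may be exchanged.
\end{theorem}

Eq.~\eqref{eq:HIS} is Thm.~3.1 of~\cite{HIS}, including the case where only
one region has compact closure. The next section reduces the theorem to a
1-particle estimate.

\section{Wick expansion across two regions}

In this section $\omega$ is any quasifree state and $\norm{\cdot}_1$ is the
trace norm.

\begin{proposition}\label{prop:Wick}
Let $A,B$ be disjoint open sets such that
$\tau:=\norm{P_A\Sigma P_B}_1<\infty$. Then $\omega$ defines a normal state on
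$\sA(A)\bt\sA(B)$, and
\[
 E(\omega)\le\log\cosh\tau\le\tfrac12\tau^2 .
\]
\end{proposition}

\noindent\textbf{Proof}:
We first choose generators adapted to the correlations between $A$ and $B$.
The operator $-\ri P_A\Sigma P_B$ commutes with $\Gamma$, so it is the
complexification of an operator between the real Hilbert spaces of
$\Gamma$-invariant vectors in $\sK(B)$ and $\sK(A)$. Its singular value
decomposition gives
\[
 P_A\Sigma P_B=\ri\sum_{j\in N}s_j\,|k_j\rangle\langle l_j|,
 \qquad s_j>0,\qquad\sum_{j\in N}s_j=\tau ,
\]
where $N\subset\mathbb N$ and $(k_j)$, $(l_j)$ are $\Gamma$-invariant
orthonormal systems. Complete them to $\Gamma$-invariant orthonormal bases of
$\sK(A)$ and $\sK(B)$, using labels outside $N$, and set
$\xi_j:=\sqrt2\,\psi(k_j)$, $\eta_j:=\sqrt2\,\psi(l_j)$. All these operators
are self-adjoint unitaries, and any two distinct ones anticommute.
By~\eqref{eq:twopoint}, the only non-zero contractions between a $\xi$ and an
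$\eta$ are
\begin{equation}\label{eq:cross}
 \omega(\xi_j\eta_j)=\ri s_j,\qquad j\in N .
\end{equation}
By a monomial we mean a product of distinct generators, up to a sign. The even
monomials in the $\xi_j$ span a $\sigma$-weakly dense $*$-subalgebra of
$\sA(A)$, and likewise for the $\eta_j$ and $\sA(B)$.

For a finite set $K\subset N$, let $\xi_K,\eta_K$ be the products of the
corresponding generators in increasing order, and $s_K:=\prod_{j\in K}s_j$.
Empty products are $1$. From now on $I$ runs through the finite subsets of $N$
of \emph{even} cardinality. We define normal states on $\sA(A)$ and $\sA(B)$
by
\[
 \rho_I(a):=2^{-|I|}\sum_{K\subset I}\langle\xi_K\Omega,a\,\xi_K\Omega\rangle,
 \qquad
 \rho'_I(b):=2^{-|I|}\sum_{K\subset I}\langle\eta_K\Omega,b\,\eta_K\Omega\rangle,
\]
and put $\sigma_I:=\rho_I\bt\rho'_I$ and $u_I:=\xi_I\otimes\eta_I$. Since
$\xi_I^2$ and $\eta_I^2$ both equal $(-1)^{|I|/2}$, the unitary $u_I$ is
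self-adjoint. Moreover,
\begin{equation}\label{eq:Z}
 Z:=\sum_Is_I\le\sum_{n\ \mathrm{even}}\frac{\tau^n}{n!}=\cosh\tau .
\end{equation}
We claim that
\begin{equation}\label{eq:expansion}
 \omega(x)=\sum_Is_I\,\sigma_I(u_Ix).
\end{equation}

Let $x=a\otimes b$ with even monomials $a,b$. Conjugation by $\xi_j$ reverses
the sign of an even monomial containing $\xi_j$ and fixes every other even
monomial. Hence $\rho_I$ vanishes on even monomials containing some $\xi_j$
with $j\in I$, and agrees with $\omega$ on the remaining ones. The same holds
for $\rho_I'$. Apply this to $\xi_Ia$ and $\eta_Ib$. We find that
$\sigma_I(u_Ix)=0$ unless $a=\xi_Ia'$ and $b=\eta_Ib'$ with monomials $a',b'$
containing no label from $I$, in which case
\[
 \sigma_I(u_Ix)=\omega(a')\,\omega(b').
\]
Now expand $\omega(ab)$ by~\eqref{eq:Wick}. In view of~\eqref{eq:cross}, we
can sort the non-zero terms by the set $I$ of those $j$ for which $\xi_j$ is
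contracted with $\eta_j$. This set has even cardinality $n$, because the other
factors of $a$ are paired among themselves, and it can only occur if
$a=\xi_Ia'$, $b=\eta_Ib'$ as above. Exchanging two adjacent, distinct
generators reverses the sign of each term in~\eqref{eq:Wick}, so we may
reorder,
\[
 ab=(-1)^{n(n-1)/2}\Bigl(\prod_{j\in I}\xi_j\eta_j\Bigr)a'b' .
\]
The terms belonging to $I$ therefore add up to
$(-1)^{n(n-1)/2}\,\ri^n s_I\,\omega(a')\omega(b')=s_I\,\omega(a')\omega(b')$.
This proves~\eqref{eq:expansion} for monomials.

By~\eqref{eq:Z} the right side of~\eqref{eq:expansion} converges in norm to a
normal functional on $\sA(A)\bt\sA(B)$. By separate $\sigma$-weak continuity
it equals $\langle\Omega,ab\,\Omega\rangle$ on every $a\otimes b$. It is thus
a state on the algebraic tensor product, and hence on $\sA(A)\bt\sA(B)$ by
Kaplansky's density theorem. So $\omega$ is a normal state there,
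and~\eqref{eq:expansion} holds for all $x$.

Finally, $\xi_I\xi_K=\pm\xi_{I\setminus K}$ for $K\subset I$, and similarly
for $\eta$. Thus $\sigma_I$ is invariant under conjugation by $u_I$, and for
$x\ge0$ the Cauchy-Schwarz inequality gives
\[
 |\sigma_I(u_Ix)|\le\sigma_I(u_Ixu_I)^{1/2}\,\sigma_I(x)^{1/2}=\sigma_I(x).
\]
Inserting this in~\eqref{eq:expansion} shows that $\omega\le Z\sigma$ for the
separable state $\sigma:=Z^{-1}\sum_Is_I\sigma_I$. The proposition follows
from~\eqref{eq:dom} and~\eqref{eq:Z}.
\QED

\section{Proof of main theorem}

It remains to estimate $\norm{P_A\Sigma_0P_B}_1$. We use the notation of
Thm.~\ref{thm:main} and assume $d\ge2\varepsilon+1/M$. For $t\in\R$ we put
\[
 G_t:=(H-\ri t)^{-1},\qquad\mu:=\sqrt{M^2+t^2},\qquad r:=d-\varepsilon .
\]
Note that $\dist(U,B)\ge r\ge1/\mu$.

\begin{lemma}\label{lem:CT}
We have $\norm{P_UG_tP_B}\le r\,\re^{1-\mu r}$.
\end{lemma}

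\noindent\textbf{Proof}:
Let $\kappa:=\mu-1/r\ge0$ and
$w(x):=\exp(\kappa\min\{\dist(x,B),r\})$. This bounded Lipschitz function
equals $1$ on $B$ and $\re^{\kappa r}$ on $U$, and $|\rd w|\le\kappa w$. For
$k\in\sK(B)$ and $u:=G_tk$ we have $w(H-\ri t)u=k$, so \eqref{eq:gap}
and~\eqref{eq:Leibniz} give
\[
 \mu\norm{wu}\le\norm{(H-\ri t)wu}\le\norm{k}+\kappa\norm{wu}.
\]
Consequently $\re^{\kappa r}\norm{P_Uu}\le\norm{wu}\le r\norm{k}$.
\QED

\begin{proposition}\label{prop:trace}
With a constant depending only on $A$, $\varepsilon$, $m$ and the geometry
within $U$,
\[
 \norm{P_A\Sigma_0P_B}_1\le\cst d\,\exp\bigl(-M(d-2\varepsilon)\bigr).
\]
\end{proposition}

\noindent\textbf{Proof}:
Let $\sW$ be the Hilbert space of all $u\in\sK(U)$ for which the distribution
$H^Du$ on $U$ is square-integrable, with norm
$(\norm{u}_{L^2(U)}^2+\norm{H^Du}_{L^2(U)}^2)^{1/2}$. The restriction map
$\sW\to\sK(A)$ is of trace class (Lemma~\ref{lem:Sobolev} in the Appendix).
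Its trace norm $C$ is defined entirely in terms of $A$ and the restriction of
$H$ to $U$.

If $k\in\sK(B)$, then $u=G_tk$ solves $Hu=\ri tu$ on $U$, and so
$H^Du=(\ri t)^Du$ there. Hence $P_UG_tP_B$ maps $\sK$ into $\sW$ with norm at
most $(1+|t|^D)\norm{P_UG_tP_B}$. Using Lemma~\ref{lem:CT} and
$\mu r=\mu(d-2\varepsilon)+\mu\varepsilon\ge M(d-2\varepsilon)+\varepsilon|t|$,
we obtain
\begin{equation}\label{eq:Gt}
 \norm{P_AG_tP_B}_1
 \le\re\,C\,d\,\re^{-M(d-2\varepsilon)}\,(1+|t|^D)\,\re^{-\varepsilon|t|}.
\end{equation}
For real $\lambda\ne0$, the integral
$\frac1\pi\int_{-T}^T(\lambda-\ri t)^{-1}\rd t=\frac2\pi\arctan(T/\lambda)$
is bounded by $1$ in modulus and tends to $\lambda/|\lambda|$ as $T\to\infty$.
By the spectral theorem,
\[
 \Sigma_0=\lim_{T\to\infty}\frac1\pi\int_{-T}^TG_t\,\rd t
\]
in the strong operator topology. The trace norm of an operator $X$ is the
supremum of $\sum_j|\langle v_j,Xv_j'\rangle|$ over pairs of finite
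orthonormal systems. Applying~\eqref{eq:Gt} to each such sum gives
\[
 \norm{P_A\Sigma_0P_B}_1\le d\,\re^{-M(d-2\varepsilon)}\,
 \frac{\re\,C}{\pi}\int_\R(1+|t|^D)\,\re^{-\varepsilon|t|}\,\rd t ,
\]
and the last integral is finite.
\QED

Propositions~\ref{prop:Wick} and~\ref{prop:trace} together
give~\eqref{eq:main}. Since $d^2\exp(4M\varepsilon-3Md/2)\le1$ for large $d$,
we get~\eqref{eq:HIS}. As $E$ is symmetric in $A$ and $B$, this completes the
proof of Thm.~\ref{thm:main}.
\QED

\begin{remark}
The curvature entered only through~\eqref{eq:gap}, so $M$ may be replaced by
any positive lower bound for $|H|$. The mass term of $H$ anticommutes with the
derivative term, whence $H^2\ge m^2$. The theorem therefore holds with $m$ in
place of $M$ without any hypothesis on $R$. We do not claim that the rate $2M$
is optimal.
\end{remark}

\appendix
\section{A trace class restriction map}

For completeness we prove the standard fact used above. It rests on interior
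elliptic regularity~\cite[Ch.~5, Sec.~11]{Taylor}: if $L$ is an elliptic
operator of order $n$ with smooth coefficients on $U$, if $u$ and $Lu$ are in
$L^2(U)$, and if $\chi\in C_c^\infty(U)$, then
\begin{equation}\label{eq:elliptic}
 \norm{\chi u}_{W^{n,2}}\le\cst\bigl(\norm{u}_{L^2(U)}+\norm{Lu}_{L^2(U)}\bigr),
\end{equation}
with a constant independent of $u$.

\begin{lemma}\label{lem:Sobolev}
The restriction map $\sW\to\sK(A)$ is of trace class.
\end{lemma}

\noindent\textbf{Proof}:
Cover the compact closure of $A$ by finitely many small coordinate balls,
relatively compact in $U$, over which the spinor bundle is trivial. Choose
smooth functions $\chi_\alpha$, compactly supported in these balls, with
$\sum_\alpha\chi_\alpha=1$ on $A$. Regard each ball as a subset of the torus
$\mathbb T^{D-1}$. By~\eqref{eq:elliptic} with $L=H^D$, the map
$u\mapsto\chi_\alpha u$ is bounded from $\sW$ to
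$W^{D,2}(\mathbb T^{D-1},\mathbb C^\nu)$, where $\nu$ is the rank of the
bundle. The inclusion of this space into $L^2(\mathbb T^{D-1},\mathbb C^\nu)$
is diagonal in the Fourier basis, with trace norm
$\nu\sum_{p\in\mathbb Z^{D-1}}(1+|p|^2)^{-D/2}<\infty$. Thus each map
$u\mapsto P_A\chi_\alpha u$ is of trace class, and so is their sum.
\QED

\begin{thebibliography}{99}
\bibitem{Vedral} V.~Vedral, M.~B.~Plenio, M.~A.~Rippin and P.~L.~Knight,
``Quantifying entanglement,'' Phys. Rev. Lett. \textbf{78}, 2275 (1997).
\bibitem{Narnhofer} H.~Narnhofer, ``Entanglement, split and nuclearity in
quantum field theory,'' Rep. Math. Phys. \textbf{50}, 111 (2002).
\bibitem{HS} S.~Hollands and K.~Sanders, \emph{Entanglement measures and their
properties in quantum field theory} (Springer, 2018), arXiv:1702.04924.
\bibitem{HIS} S.~Hollands, O.~Islam and K.~Sanders, ``Relative entanglement
entropy for widely separated regions in curved spacetime,'' J. Math. Phys.
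\textbf{59}, 062301 (2018), arXiv:1711.02039.
\bibitem{LS} G.~Lechner and K.~Sanders, ``Modular nuclearity: A generally
covariant perspective,'' Axioms \textbf{5}, 5 (2016).
\bibitem{Islam} O.~Islam, ``Relative entanglement entropy of thermal states of
Klein-Gordon and Dirac quantum field theories,'' arXiv:2002.09985.
\bibitem{Datta} N.~Datta, ``Min- and max-relative entropies and a new
entanglement monotone,'' IEEE Trans. Inf. Theory \textbf{55}, 2816 (2009).
\bibitem{PW} L.~Panebianco and B.~Wegener, ``Modular nuclearity and
entanglement measures,'' arXiv:2110.05823.
\bibitem{BMEL} L.~Bittel, A.~A.~Mele, J.~Eisert and L.~Leone, ``Optimal
trace-distance bounds for free-fermionic states: Testing and improved
tomography,'' arXiv:2409.17953.
\bibitem{MG} R.~Matsuda and Z.~Gong, ``Entanglement negativity in free
fermions: twisted characteristic polynomial, universal bounds, and area
laws,'' arXiv:2507.20947.
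\bibitem{CT} J.~M.~Combes and L.~Thomas, ``Asymptotic behaviour of
eigenfunctions for multiparticle Schr\"odinger operators,'' Comm. Math. Phys.
\textbf{34}, 251 (1973).
\bibitem{Zalczer} S.~Zalczer, ``Regularity of the density of states for random
Dirac operators,'' arXiv:2010.16377.
\bibitem{Yang} Z.~Yang, ``Strict ground-level gaps on long-pendant generalized
star graphs for nonlinear Dirac equations,'' arXiv:2609.24618.
\bibitem{Chernoff} P.~R.~Chernoff, ``Essential self-adjointness of powers of
generators of hyperbolic equations,'' J. Funct. Anal. \textbf{12}, 401 (1973).
\bibitem{Lich} A.~Lichnerowicz, ``Spineurs harmoniques,'' C. R. Acad. Sci.
Paris \textbf{257}, 7 (1963).
\bibitem{Araki70} H.~Araki, ``On quasifree states of CAR and Bogoliubov
automorphisms,'' Publ. Res. Inst. Math. Sci. \textbf{6}, 385 (1970).
\bibitem{OP} M.~Ohya and D.~Petz, \emph{Quantum entropy and its use}
(Springer, 1993).
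\bibitem{Taylor} M.~E.~Taylor, \emph{Partial differential equations I: Basic
theory}, 2nd ed. (Springer, 2011).
\end{thebibliography}
\end{document}
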